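\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{qst}{Question}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}

\title{Classification of compact linear groups generated in low codimension}
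\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\geq3$ and every $n>k^2$ we classify the irreducible compact subgroups of $\Or_n$ generated by transformations whose fixed point subspace has codimension at most $k$. They fall into three uniform series, with eleven exceptions. For $k\geq5$ there is no exception, and the bound $k^2$ is optimal. We also treat the infinite groups for $k=2$, and the reducible groups with large components.
\end{abstract}
\maketitle

\section{Introduction}

For $g\in\Or_n$ let $c(g)$ be the codimension of the fixed point subspace of $g$. Adapting a term of Martino and Singh \cite{MS}, we say that a compact group $G<\Or_n$ is \emph{generated in codimension $k$} if its elements with $c(g)\leq k$ generate a dense subgroup. The finite groups generated in codimension one are the reflection groups. Those generated in codimension two are the \emph{reflection-rotation groups}, which were classified by Lange and Mikha\^ilova \cite{LM}, building on work of Brauer, Huffman and Wales. Unitary reflection groups \cite{ST} and quaternionic reflection groups \cite{Co} give examples for $k=2$ and $k=4$.

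For general $k$ there can be no list that covers all dimensions, because every compact subgroup of $\Or_k$ qualifies. It is known that primitive examples are scarce when $n$ is large compared with $k$. Hall, Liebeck and Seitz \cite{HLS} derived this from bounds on the number of conjugates needed to generate a simple group. Guralnick and Saxl \cite[Section 7]{GS} improved these bounds and showed that, apart from alternating groups and some cases of small degree, the eigenspaces of a nonscalar element of a finite primitive tensor indecomposable complex group of degree $n$ have codimension at least $\sqrt n/2$. This gives information for $n>4k^2$. Related structure theorems for complex groups generated by elements close to the identity are due to Guralnick and Tiep \cite{GT}, following Koll\'ar and Larsen.

In this paper we extend the classification of irreducible reflection-rotation groups to every codimension $k$ and to compact groups, in the whole range $n>k^2$. The infinite families of \cite{ST,Co,LM} in this range turn out to be instances of one pattern. The pattern holds without exception for $k\geq5$, and it fails for $n=k^2$. Our proofs do not use the classification in \cite{LM}. For finite groups they depend on the classification of finite simple groups and on published character tables. We also point out a rotation group in dimension five that is missing from \cite{LM} (Section \ref{sub:missing}).

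\section{Notations}

We write $\sym_l$ and $\alt_l$ for the symmetric and alternating groups. For compact groups, generation is meant topologically, and $G'$ is the closed commutator subgroup. An integer $k\geq2$ is fixed, and $g$ is called \emph{small} if $c(g)\leq k$. We have $c(g^j)\leq c(g)$ and $c(ghg^{-1}h^{-1})\leq 2c(g)$.

Suppose that $g$ permutes the summands, or \emph{blocks}, of an orthogonal decomposition $V_1\oplus\dots\oplus V_l$ with $\dim V_i=d$, and induces $\pi\in\sym_l$. The \emph{support} of $g$ is the set of blocks on which it is not the identity. The \emph{index} $\ind\pi$ is $l$ minus the number of cycles of $\pi$, fixed points included. For a cycle $z$ of length $r$ let $h_z$ be the restriction of $g^r$ to one of its blocks. Then
\begin{equation}\label{eq:c}
c(g)=d\cdot\ind\pi+\sum_z c(h_z).
\end{equation}
We call $g$ a \emph{pure $r$-cycle} if $\pi$ is an $r$-cycle and all $h_z$ are trivial. An irreducible group is \emph{imprimitive} if it preserves such a decomposition with $l>1$, and \emph{primitive} otherwise.

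\section{Strategy and Results}

We treat imprimitive and primitive groups separately. In the imprimitive case we produce a pure $3$-cycle, and this determines the group up to an abelian quotient. In the primitive case the inequality $n>k^2$ forces the group to normalize an irreducible quasisimple group. For finite groups we then use generation by conjugates as in \cite{HLS,GS}, and for infinite groups an estimate with the Casimir operator.

For a compact group $H<\Or_d$ and $l\geq3$, the wreath product $H\wr\sym_l$ acts on $(\R^d)^l$. Consider the homomorphism
\[
\phi:H\wr\sym_l\to H/H'\times\{\pm1\},\qquad (h_1,\dots,h_l)\sigma\mapsto(h_1\cdots h_lH',\operatorname{sgn}\sigma).
\]
We set $P(H,l)=\ker\phi$, and $G(H,K,l)=\phi^{-1}(K)$ for a closed subgroup $K$ of the target. For a closed subgroup $A<\U_1$ we set $\U_m^A=\{g\in\U_m\mid\det g\in A\}$.

\begin{theorem}\label{thm:main}
Let $k\geq3$ and $n>k^2$. An irreducible compact group $G<\Or_n$ is generated in codimension $k$ if and only if it is conjugate to one of the following groups.
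\begin{enumerate}
\item $\alt_{n+1}$ or $\sym_{n+1}$ in the natural representation.
\item $\SO_n$ or $\Or_n$; or $\U_m^A$ with $n=2m$, where $A\neq1$ if $k\leq3$; or $\Sp_m$ with $n=4m$, if $k\geq4$.
\item $G(H,K,l)$ with $n=dl$, $d\leq k$ and $H<\Or_d$ nontrivial and irreducible. If $2d>k$, then $K$ has to contain an element $(hH',-1)$ with $c(h)\leq k-d$.
\item For $k=3$, the unitary reflection groups $W(\mathcal K_5)<\SO_{10}$ and $W(\mathcal K_6)<\SO_{12}$.
\item For $k=3$, the eight monomial subgroups of $\Or_{10}$ in Section \ref{sub:ten}.
\item For $k=4$, the quaternionic reflection group $\{\pm1\}\times\PSU_5(2)<\Sp_5<\SO_{20}$.
\end{enumerate}
\end{theorem}

We call the groups of the shapes in (i)--(iii) \emph{standard}. A reflection-rotation group is generated in codimension three, so Theorem \ref{thm:main} contains \cite[Theorems 1 and 2]{LM} for $n\geq10$. For $k=2$ the same proof classifies the groups excluded by the finiteness assumption in \cite{LM}.

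\begin{theorem}\label{thm:two}
For $n\geq5$, the infinite irreducible compact subgroups of $\Or_n$ generated by reflections and rotations are, up to conjugation, the infinite groups in Theorem \ref{thm:main}, (ii) and (iii), read with $k=2$, and the irreducible subgroup $\SO_3<\SO_5$.
\end{theorem}

\begin{corollary}\label{cor:e}
The largest dimension $e(k)$ of a nonstandard irreducible compact group generated in codimension $k$ is given by
\[
e(3)=12,\qquad e(4)=20,\qquad e(k)=k^2\ \text{ for }k\geq5.
\]
\end{corollary}

For reducible groups we use two kinds of \emph{model groups} $\Gamma$, each with a distinguished normal subgroup $R(\Gamma)$.
\begin{enumerate}
\item[(a)] $\Or_m$, $\U_m$ or $\Sp_m$ with $m\geq5$, acting diagonally on a sum of copies of its natural representation. Here $R(\Gamma)$ is the center.
\item[(b)] $H\wr\sym_l$ with $l\geq5$, $d\leq k$ and any compact $H<\Or_d$, acting on the orthogonal complement of its fixed vectors in $(\R^d)^l$. Here $R(\Gamma)=H^l$.
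\end{enumerate}

\begin{theorem}\label{thm:red}
Let $k\geq3$ and let $G<\Or_n$ be a compact group generated in codimension $k$ whose irreducible components all have dimension greater than $e(k)$. Then there is a product $\Gamma=\Gamma_1\times\dots\times\Gamma_r$ of model groups, acting in mutually orthogonal subspaces, with $\Gamma'<G<\Gamma$.

Conversely, a closed group $G$ with $\Gamma'<G<\Gamma$ is generated in codimension $k$ if and only if its small elements generate the abelian group $G/\Gamma'$ and, for each $j$, one of them has its $j$-th component outside $R(\Gamma_j)$.
\end{theorem}

\section{Examples and properties}

In this section we show that the groups in Theorems \ref{thm:main} and \ref{thm:two} are generated as claimed.

\subsection{Symmetric and classical groups}\label{sub:class}
The groups $\alt_{n+1}$, $\sym_{n+1}$, $\SO_n$ and $\Or_n$ are generated in codimension two. For $A\neq1$ the unitary reflections in $\U_m^A$ generate a noncentral normal subgroup with determinant group $A$, hence all of $\U_m^A$. In $\SU_m$ and $\Sp_m$ the least positive value of $c$ is $4$, and the elements attaining it generate. Finally, the half-turns of $\SO_3$ have trace $1$ on the traceless symmetric $3\times3$ matrices, so they act as rotations on $\R^5$.

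\subsection{Subgroups of wreath products}
For $h\in H$ and $i\neq j$ let $e_{ij}(h)\in H^l$ have the entry $h$ at $i$, the entry $h^{-1}$ at $j$, and $1$ elsewhere.

\begin{lemma}\label{lem:P}
Let $H<\Or_d$ be compact and $l\geq3$.
\begin{enumerate}
\item If $X$ generates $H$, then the $e_{ij}(h)$ with $h\in X$ generate $P(H,l)\cap H^l$.
\item If $l\geq5$, then every proper closed normal subgroup of $P(H,l)$ lies in $H^l$. In particular, $P(H,l)$ is perfect and equals $(H\wr\sym_l)'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The group generated by these elements projects onto every factor $H$. So its intersection with the first factor is normal in $H$. This intersection contains $[e_{12}(h),e_{13}(h')]=([h,h'],1,\dots,1)$ for $h,h'\in X$, and hence $H'$. The same holds for the other factors, and modulo $(H')^l$ the claim is clear.

(ii) A closed normal subgroup $R$ not contained in $H^l$ maps onto $\alt_l$. Let $y=(1\,2\,3)$, and let $x\in R$ map the blocks $\{1,2,3\}$ to $\{3,4,5\}$. Then $xyx^{-1}y^{-1}\in R$ is a product of two pure $3$-cycles with one common block. After conjugating $R$ by an element of $H^l$, it is a $5$-cycle in $\alt_l$. Then $R$ contains $\alt_l$. It also contains $[y,e_{14}(h)]=e_{21}(h)$ for all $h \in H$, so $R=P(H,l)$ by (i).
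\end{proof}

\begin{proposition}\label{prp:crit}
Let $H<\Or_d$ be nontrivial and irreducible, $d\leq k$ and $dl>k^2$. Then $G=G(H,K,l)$ is irreducible. It is generated in codimension $k$ if and only if $2d\leq k$ or $K$ contains an element $(hH',-1)$ with $c(h)\leq k-d$.
\end{proposition}
\begin{proof}
The blocks are irreducible and pairwise inequivalent under the $e_{ij}(h)$, and $G$ permutes them transitively. So $G$ is irreducible.

If $G$ is generated in codimension $k$, some small element moves a block. If $2d>k$, then by \eqref{eq:c} this element induces a transposition and has $\sum c(h_z)\leq k-d$. Its image under $\phi$ is as required.

Conversely, let $G_0$ be the normal subgroup generated by the small elements. The elements $(h,1,\dots,1)$ are always small, and $(h,1,\dots,1)(1\,2)$ is small if $c(h)\leq k-d$, which is automatic for $2d\leq k$. Hence $\phi(G_0)=K$. Moreover $G_0$ contains an element that moves a block. If $d<k$, then $l\geq5$, and $G_0$ contains $P(H,l)$ by Lemma \ref{lem:P}, (ii). If $d=k$, then $G_0$ contains $\sym_l$ and the commutators of $(1\,2)$ with the $e_{13}(h)$. So it contains $P(H,l)$ by Lemma \ref{lem:P}, (i).
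\end{proof}

For $l\geq5$ the blocks are the isotypic components of the largest proper closed normal subgroup of $G'=P(H,l)$. So in this case $G$ determines $l$, and it determines $(H,K)$ up to conjugation in $\Or_d$.

\subsection{Monomial groups in dimension ten}\label{sub:ten}
Label the coordinates of $\R^{10}$ by the edges $ij$ of the complete graph on $\{1,\dots,5\}$. Then $\sym_5$ permutes them. So does $\sym_6$, if we identify $ij$ with the splitting of $\{1,\dots,6\}$ into $\{i,j,6\}$ and its complement. We identify a diagonal matrix with entries $\pm1$ with the set of edges carrying $-1$. The following are $\sym_5$-invariant subspaces of $F=\mathbb F_2^{10}$.
\[
\begin{array}{c|l|c|l}
 & &\dim&\text{spanned by the orbit of}\\ \hline
C&\text{cuts}&4&\text{a complete bipartite graph on $2+3$ vertices}\\
Y_0&\text{cycles of even weight}&5&\text{a quadrangle}\\
Y&\text{cycles}&6&\text{a triangle}\\
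E&\text{sets of even weight}&9&\text{two adjacent edges}\\
F&\text{all sets}&10&\text{an edge}
\end{array}
\]
The spaces $Y_0$, $E$ and $F$ are also $\sym_6$-invariant. The eight groups in Theorem \ref{thm:main}, (v) are
\[
D\rtimes\sym_5\quad(D=C,Y_0,Y,E,F),\qquad D\rtimes\sym_6\quad(D=Y_0,E,F).
\]
A transposition $\tau$ interchanges three pairs of coordinates. If $w$ is a union of such pairs, then $c(w\tau)=3$. The generators of $C$, $Y_0$ and $E$ in the table are such unions, and those of $Y$ and $F$ have weight at most three. So the eight groups are generated in codimension three. They are absolutely irreducible, since the coordinates give distinct characters of $D$. Their orders then show that they are nonstandard and pairwise nonconjugate.

\subsection{Other nonstandard groups}\label{sub:other}
The groups in Theorem \ref{thm:main}, (iv) and (vi) are generated by elements with $c=2$ and $c=4$, respectively, and they are irreducible over $\R$ \cite{ST,Co}. They have no quotient $\alt_l$ or $\sym_l$ with $l\geq3$, so they are not standard.

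The group $\sym_{k+1}\times\sym_{k+1}$ acts irreducibly on $\R^k\otimes\R^k$, and the transpositions of both factors have $c=k$. For $k\geq5$ it has a quotient $\alt_l$ or $\sym_l$ with $l\geq3$ only if $l=k+1$. As $k+1$ does not divide $k^2$, this group is not standard. Hence Corollary \ref{cor:e} follows from Theorem \ref{thm:main}.

\subsection{A rotation group in dimension five}\label{sub:missing}
The irreducible character of $\sym_5$ for the partition $(3,2)$ has degree $5$ and value $1$ on transpositions. So the transpositions act as rotations, and the image is an irreducible rotation group of order $120$. It has to be added to Theorem 1 of \cite{LM} (arXiv version of September 2015), whose subgroups of $\SO_5$ have the orders $60$, $160$, $360$, $720$, $960$ and $1920$. The proof given there considers only the twist of this representation by the sign character.

\section{Irreducible groups}

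In this section we prove Theorems \ref{thm:main} and \ref{thm:two}. Let $G<\Or(V)$, $V=\R^n$, be irreducible, compact and generated in codimension $k$, where $n>k^2$. If $k=2$, we assume that $G$ is infinite.

\subsection{Imprimitive groups}
Choose an invariant decomposition into $l>1$ blocks of dimension $d$ with $l$ minimal. The induced group $T<\sym_l$ is primitive. By \eqref{eq:c} we have $d\leq k$, and $T$ is generated by permutations of index at most $\lfloor k/d\rfloor$. Note that $(d,k)\neq(1,2)$, because $G$ is finite for $d=1$.

\begin{lemma}\label{lem:perm}
Either $T$ contains $\alt_l$, or $(k,d,l)=(3,1,10)$ and $T$ is $\sym_5$ or $\sym_6$, acting as in Section \ref{sub:ten}.
\end{lemma}
\begin{proof}
Put $a=\lfloor k/d\rfloor$, so that $l>da^2$, and assume that $T$ does not contain $\alt_l$. Then $a\geq2$. If $T$ is affine, a nontrivial element fixes at most $l/2$ points, and so $a\geq l/4$. Otherwise $|T|$ is even, and by \cite[Theorem 7]{BG} one of the following holds.
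\begin{enumerate}
\item[(1)] All nontrivial elements have index at least $l/4$.
\item[(2)] All nontrivial elements have index at least $3l/14$, and $l\geq27$.
\item[(3)] $\alt_m^r<T<\sym_m\wr\sym_r$ with $m\geq5$, in the product action on $r$-tuples of $j$-subsets, $j<m/2$.
\end{enumerate}
Case (2) contradicts $l>a^2$. Suppose that $r\geq2$ in case (3). Then some generator permutes the factors nontrivially, and it fixes at most $l/5$ points. So $a\geq2l/5>\sqrt l$, a contradiction. If $r=1$, then $j\geq2$. A permutation that maps $x$ to $y\neq x$ moves every subset containing exactly one of $x$ and $y$. Hence $a\geq\binom{m-2}{j-1}$ and
\[
\frac{a^2}{l}\geq\frac{2(m-2)^2}{m(m-1)},
\]
which forces $m=5$, $l=10$ and $a=3$.

In all remaining cases, therefore, $da^2<l\leq4a$. For $a=2$ this gives $(d,k)=(1,2)$, which is excluded. So $a=k=3$, $d=1$ and $10\leq l\leq12$. A primitive group of degree greater than $8$ that contains a transposition, a $3$-cycle or a double transposition contains $\alt_l$ \cite[Section 3.3]{DM}. Thus $T$ is generated by triple transpositions. Among the primitive groups of degree $10$, $11$ and $12$ \cite[Appendix B]{DM} this leaves the two stated ones.
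\end{proof}

The next proposition does not require irreducibility. Its commutator argument goes back to Bochert.

\begin{proposition}\label{prp:wreath}
Let a compact group $G$, generated in codimension $k$, permute $l>k^2/d$ blocks of dimension $d\leq k$, where $(d,k)\neq(1,2)$. If the induced permutation group contains $\alt_l$, then $G$ is conjugate to some $G(H,K,l)$.
\end{proposition}
\begin{proof}
We first identify the blocks with $\R^d$ in such a way that $G$ contains $\sym_l$ if $d=k$, and $\alt_l$ if $d<k$.

If $d=k$, a small element that moves a block is a pure transposition. Its conjugates include a pure transposition of $V_1$ and $V_j$ for every $j$. We use these to identify $V_j$ with $V_1$.

Now let $d<k$. Then $l\geq k+2\geq5$. Let $g$ be small, with a permutation of index $i\geq1$ and a support of size $s$. By \eqref{eq:c} we have $s\leq2i+k-di$. For $d\geq2$ put $b=k-d$. Then $s\leq b+2$ and $l>(d+b)^2/d>d+2b$, so $l\geq2s-1$. For $d=1$ we have $s\leq2k$ and $l>k^2$. So again $l\geq2s-1$, unless $k=3$, $l=10$ and $s=6$. In this last case $g$ is an involution inducing, say, $(1\,2)(3\,4)(5\,6)$, and it has a conjugate $g'$ inducing $(1\,7)(2\,8)(9\,10)$. Then $(gg')^2$ moves blocks and has support $\{1,2,7,8\}$.

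In every case $G$ contains an element $x$ that moves a block $V_j$ and whose support has size at most $(l+1)/2$. Since $\alt_l$ is $(l-2)$-transitive, $x$ has a conjugate $y$ that moves $V_j$ and whose support meets that of $x$ only in $V_j$. Let $\tau$ be the pure transposition that agrees with $x$ on $V_j$. Then $xyx^{-1}=\tau y\tau$. So $t=xyx^{-1}y^{-1}=\tau\cdot y\tau y^{-1}$ is a product of two pure transpositions with one common block, that is, a pure $3$-cycle.

Say that $t$ induces $(1\,2\,3)$. For each $j>3$ there is a conjugate $x_j$ of $t$ that maps $V_3$ to $V_j$ and is trivial on $V_1\oplus V_2$, because $l\geq5$. Then $x_jtx_j^{-1}$ is a pure $3$-cycle inducing $(1\,2\,j)$, and it agrees with $t$ on $V_1$. Identifying the blocks by means of these $3$-cycles and $t$, we obtain $\alt_l<G$.

Let $H<\Or_d$ be generated by the nonzero block entries of the small elements, so that $G<H\wr\sym_l$. Let $h\neq1$ be the entry $V_i\to V_j$ of a small element $g$. A block diagonal small element has a support of size at most $k$. Together with the bounds above, this shows that $g$ is trivial on some block $V_a$ if $d=k$, and on two blocks $V_a$, $V_{a'}$ if $d<k$. Accordingly $G$ contains
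\[
g\,(i\,a)\,g^{-1}(j\,a)=e_{ja}(h)\qquad\text{or}\qquad g\,(i\,a\,a')\,g^{-1}(j\,a\,a')^{-1}=e_{ja}(h).
\]
Conjugating by permutations in $G$ and using Lemma \ref{lem:P}, (i), we get $P(H,l)<G$. So $G=G(H,\phi(G),l)$.
\end{proof}

If $G$ is irreducible, then $H$ is nontrivial and irreducible, and Proposition \ref{prp:crit} puts $G$ in case (iii) of Theorem \ref{thm:main}. It remains to treat the second alternative of Lemma \ref{lem:perm}.

\begin{proposition}
If $(k,d,l)=(3,1,10)$ and $T$ is $\sym_5$ or $\sym_6$, then $G$ is conjugate to one of the eight groups of Section \ref{sub:ten}.
\end{proposition}
\begin{proof}
Let $D<F$ be the diagonal subgroup. A nondiagonal small element lies over a transposition, or over a triple transposition of $\sym_6$. These two classes of $\sym_6$ are interchanged by its normalizer $\mathrm{P\Gamma L}_2(9)$ in $\sym_{10}$. So we may assume that there is a small element $t_i\in G$ over each $s_i=(i\ \,i+1)$. It is determined by a sign for each of the three pairs of coordinates that it interchanges.

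The twelve pairs belonging to $t_1,\dots,t_4$ form a connected graph on the ten coordinates. Its cycle space has a basis consisting of the squares
\[
(13,14,24,23),\qquad(14,15,25,24),\qquad(24,25,35,34).
\]
If the product of the signs around each square is $+1$, then conjugation by a diagonal matrix makes all twelve signs $+1$. Otherwise one of $(t_1t_3)^2$, $(t_1t_4)^2$, $(t_2t_4)^2$ is a quadrangle in $D$, so $Y_0<D$. Multiplying by quadrangles, we can then change any two of the three signs of any $t_i$. Suitable changes of $t_1$ or $t_4$ alter the product around exactly one prescribed square. So in either case we may assume that $\sym_5<G$.

Let $T=\sym_5$. Then $G=D\rtimes\sym_5$. The space $D$ is spanned by the orbits of those of its elements that have weight at most three or are unions of pairs interchanged by a transposition. Each nonzero orbit of this kind spans one of $C$, $Y_0$, $Y$, $E$, $F$, and these five spaces are closed under sums. Since $G$ is irreducible, $D\neq0$, and the claim follows.

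Let $T=\sym_6$. The pairs of $t_5$ are $\{12,34\}$, $\{13,24\}$ and $\{14,23\}$. If their signs are not all equal, the product of $t_5$ with a suitable $\sym_4$-conjugate is a quadrangle, and as before we can make them equal. So we may assume $t_5=s_5$ or $t_5=ws_5$, where $w$ is the complete graph on $\{1,2,3,4\}$.

Let $\mathbf 1$ be the set of all edges. As an $\sym_5$-module $F=C\oplus Y$, where $C$ is irreducible and not a composition factor of $Y$, and the submodules of $Y$ are $0$, $\langle\mathbf 1\rangle$, $Y_0$ and $Y$. Applying $s_5$ to the resulting eight submodules, one finds that the $\sym_6$-invariant ones are $0$, $\langle\mathbf 1\rangle$, $C+\langle\mathbf 1\rangle$, $Y_0$, $E$ and $F$. If $D<\langle\mathbf 1\rangle$, the orbit of an $\sym_5$-fixed vector spans at most six dimensions, contrary to irreducibility. If $D=Y_0$, then conjugation by the triangle $\{12,13,23\}$ preserves $Y_0\rtimes\sym_5$ and turns $ws_5$ into $s_5$. In the other cases $w\in D$. So we may assume that $G=D\rtimes\sym_6$.

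Finally, $\mathrm{P\Gamma L}_2(9)$ is $3$-transitive, so it cannot preserve the $15$ quadrangles, which cover only $60$ of the $120$ triples of coordinates. It therefore interchanges $Y_0$ and $C+\langle\mathbf 1\rangle$, and these two spaces give conjugate groups.
\end{proof}

\subsection{Primitive groups}\label{sub:prim}
From now on $G$ is primitive. If $V\otimes\C$ is irreducible, put $M=V\otimes\C$ and $\kappa=k$. Otherwise $V$ has an invariant complex structure. In that case let $M$ be $V$ with this structure, and put $\kappa=\lfloor k/2\rfloor$. Then $M$ is an irreducible unitary $G$-module, and it is orthogonal exactly in the first case. A small element $g$ satisfies $\operatorname{rank}(g-1)\leq\kappa$ on $M$. For $N=\dim_\C M$ we have
\begin{equation}\label{eq:N}
N>\kappa^2\ \text{ if $M$ is orthogonal},\qquad N>2\kappa^2\ \text{ otherwise}.
\end{equation}
In particular $N>2\kappa$. So a nontrivial small element is not scalar, its commutator with an element of $G$ is never a nontrivial scalar, and its trace on $M$ satisfies
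\begin{equation}\label{eq:tr}
|\tr g|\geq N-2\kappa.
\end{equation}
Let $Z$ be the group of scalars in $G$.

\begin{lemma}\label{lem:normal}
A closed normal subgroup $R$ of $G$ not contained in $Z$ is irreducible on $M$. Every $R$-invariant bilinear form on $M$ is $G$-invariant.
\end{lemma}
\begin{proof}
As $G$ is primitive, $V$ is $R$-isotypic, so the real span of $R$ is a simple algebra. If its center is $\R$, then $V\otimes\C$ is $R$-isotypic. Otherwise the center is $\R[J]$ for a complex structure $J$, and each element of $G$ commutes or anticommutes with $J$. An element that anticommutes has $c\geq n/2>k$. So $G$ commutes with $J$, and the two eigenspaces of $J$ are $G$-invariant and $R$-isotypic. In both cases $M$ is $R$-isotypic.

Hence $M=M_1\otimes M_2$, where $R$ acts irreducibly on $M_1$, trivially on $M_2$, and every $g\in G$ has the form $g_1\otimes g_2$. If $g_2$ is not scalar, then $g$ is not the identity on $v\otimes M_2$ for any eigenvector $v$ of $g_1$. So $\operatorname{rank}(g-1)\geq\dim M_1$. The same holds with the factors interchanged. If both factors had dimension greater than one, each would be acted on in a nonscalar way by some small element, and $N\leq\kappa^2$. This contradicts \eqref{eq:N}, so $R$ is irreducible.

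A nonzero $R$-invariant form is nondegenerate, and $G$ preserves it up to scalars. The fixed space of a small element has dimension greater than $N/2$, so the form does not vanish on it. Hence small elements preserve the form.
\end{proof}

Suppose that $G/Z$ has finite order $r$. Then $g^r=1$ for all small $g$, so $\det G$ is finite, and so is $G$. By Lemma \ref{lem:normal}, an infinite $G$ therefore has a nonabelian identity component.

If $G$ is finite and $\kappa=1$, then $k=3$ and $G$ is a primitive unitary reflection group of degree $N\geq5$ which is not real. By \cite{ST} it is $W(\mathcal K_5)$ or $W(\mathcal K_6)$. So for finite $G$ we may assume
\begin{equation}\label{eq:kappa}
\kappa\geq3\ \text{ if $M$ is orthogonal},\qquad\kappa\geq2\ \text{ otherwise}.
\end{equation}

\begin{lemma}
The group $G$ has a normal subgroup $L$ that is irreducible on $M$ and is either a finite quasisimple group or a connected Lie group with simple Lie algebra.
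\end{lemma}
\begin{proof}
Let $G$ be finite and let $R/Z$ be a minimal normal subgroup of $G/Z$. Suppose that it is an elementary abelian $p$-group. As $R$ is irreducible, $N$ is a power of $p$. Each element of $R\setminus Z$ is conjugate to its product with a primitive $p$-th root of unity, so its eigenspaces have dimension at most $N/p$. A small element $g\neq1$ does not centralize $R$, so some commutator of $g$ with an element of $R$ lies in $R\setminus Z$. Hence $2\kappa\geq N(1-1/p)$. By \eqref{eq:N} and \eqref{eq:kappa} this forces $\kappa=3$, $p=2$ and $10\leq N\leq12$, which is impossible.

Let $L=R'$ in the finite case. In the infinite case let $L$ be the commutator subgroup of the identity component. By Lemma \ref{lem:normal}, $L$ is irreducible and $G$ permutes its $t$ quasisimple factors transitively. So $M$ is a tensor product of $t$ spaces of the same dimension $m\geq2$. If $t>1$, some small $g$ permutes the factors nontrivially. Its trace is a product of traces of unitary $m\times m$ matrices, one for each cycle, so $|\tr g|\leq N/m$. Then \eqref{eq:tr} gives $2\kappa\geq N(1-1/m)$, and \eqref{eq:N} leaves only $m=2$ and $N\in\{4,8\}$. The two-dimensional factors are symplectic. For $N=4$ the module $M$ is thus orthogonal and $n=4$, which is excluded. For $N=8$ it is symplectic and $\kappa\geq2$, contrary to \eqref{eq:N}. So $t=1$.
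\end{proof}

By Lemma \ref{lem:normal}, $M$ is orthogonal, or symplectic, for $G$ if and only if it is so for $L$.

\subsection{Finite primitive groups}
Let $S=L/Z(L)$, and let $g\in G$ be a small element of prime order. It induces an automorphism of $S$ of the same order. Let $\alpha$ be the least number of $S$-conjugates of this automorphism that generate a group containing $S$. Then $\alpha$ conjugates of $g$ generate a group containing $L$, which has no fixed vector. Hence
\begin{equation}\label{eq:alpha}
N\leq\alpha\kappa.
\end{equation}
By \eqref{eq:N} and \eqref{eq:kappa} it follows that $\alpha\geq4$ and $N\leq\alpha(\alpha-1)$. If $\alpha=4$, then $M$ is orthogonal and $10\leq N\leq12$. We use the following bounds of Guralnick and Saxl \cite[Sections 3--6]{GS}.
\begin{enumerate}
\item[(A)] If $S=\alt_m$ with $m\geq7$ and $g$ does not induce a transposition, then $\alpha\leq m/2$.
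\item[(B)] If $S=\PSL_2(q)$ with $q\neq9$, or $S=\PSL_3(q)$ or $\PSU_3(q)$, then $\alpha\leq4$. If $S=\alt_6$, then $\alpha\leq5$.
\item[(C)] If $S=\PSL_4(q)$ with $q>2$, or $S=\PSU_4(q)$ or $\PSp_4(q)$, then $\alpha\leq6$.
\item[(D)] If $S$ is any other classical group, with natural module of dimension $m\geq5$, then $\alpha\leq m$, except that $\alpha\leq m+1$ for symplectic groups in characteristic two.
\item[(E)] If $S$ is exceptional of untwisted rank $r$, then $\alpha\leq r+3$, except that $\alpha\leq8$ for $F_4(q)$.
\end{enumerate}
We also use the list of Hiss and Malle \cite{HM}, which gives the degrees and indicators of the irreducible representations of quasisimple groups up to degree $250$.

\begin{proposition}
If $S=\alt_m$ with $m\geq7$, then $G$ is $\alt_{n+1}$ or $\sym_{n+1}$ in the natural representation.
\end{proposition}
\begin{proof}
We first show that $M$ is the natural module. Suppose that $g$ does not induce a transposition, and put $a=\lfloor m/2\rfloor$. Then $N\leq a(a-1)$ by (A). For $m\geq12$ every other nontrivial irreducible projective representation has degree at least $\min\{m(m-3)/2,\,2^{a-1}\}>a(a-1)$ \cite{Ra,KT,HM}. For $m\leq11$ the only other candidates with $9\leq N\leq a(a-1)$ are the spin representations of degree $16$ for $m=10,11$. For these, \eqref{eq:N} gives $\kappa\leq3$, contrary to \eqref{eq:alpha}.

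Now suppose that $g$ induces $(1\,2)$. Since $g$ centralizes $Z(L)$, this center has order at most two, also for $m=7$. If it had order two, the commutator of $g$ with a lift of $(1\,2)(3\,4)$ would be $-1$, which is impossible. So $\langle L,g\rangle=\sym_m$, and $M$ belongs to a partition $\lambda\neq(m)$. By Frobenius' formula, $\tr g/N$ is the sum of the contents of $\lambda$ divided by $\binom m2$. This sum increases in the dominance order. If $\lambda\neq(m-1,1)$, comparison with $(m-2,2)$ gives $\tr g/N\leq1-4/m$. So $N\leq m\kappa/2$, and $\kappa<m/2$ by \eqref{eq:N}.

The $(-1)$-eigenspace of $g$ is thus an $\sym_{m-2}$-module of dimension less than $m-3$, and all its constituents are one-dimensional. By Pieri's rule, $\lambda$ is one of
\[
(m-2,1,1),\qquad(2,2,1^{m-4}),\qquad(2,1^{m-2}),\qquad(1^m).
\]
In the first case the eigenspace has dimension $m-2$. In the others $\tr g<0$, although $N>2\kappa$. So $\lambda=(m-1,1)$.

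Thus $M$ is orthogonal, $m=n+1$ and $G<\{\pm1\}\times\sym_{n+1}$. The multiplicity of the eigenvalue $-1$ of $\sigma\in\sym_{n+1}$ is its number of even cycles. So $c(-\sigma)\geq(n-1)/2\geq k^2/2>k$, and $G<\sym_{n+1}$.
\end{proof}

\begin{proposition}
For all other $S$ we have $k=4$ and $G=\{\pm1\}\times\PSU_5(2)<\Sp_5$.
\end{proposition}
\begin{proof}
Let $S$ be sporadic. By \cite[Theorem 1.3]{FMOW} we have $\alpha\leq6$ for the Fischer groups, $\alpha\leq4$ for $M_{22}$, $J_2$, $HS$, $Suz$, $Co_2$ and $B$, and $\alpha\leq3$ otherwise. The Fischer groups have no nontrivial projective representation of degree at most $30$. The covers of the other six groups have no irreducible orthogonal representation of degree $10$, $11$ or $12$. So $S$ is not sporadic.

Hence $S$ is of Lie type, where we include $\alt_5$ and $\alt_6$. For classical groups with $m\geq16$, the lower bounds for $N$ in \cite{LS} exceed $m(m+1)$. In all other cases $N\leq240$, and the list \cite{HM} applies. Comparing it with \eqref{eq:N}, \eqref{eq:kappa}, \eqref{eq:alpha} and (B)--(E) leaves the symplectic representation of $\PSU_5(2)$ of degree $10$ and the pairs $(L,N)$ in Table \ref{tab:fin}.

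The third column of the table is the lower bound for $N-2\kappa$ given by \eqref{eq:N}. The fourth is an upper bound for $|\tr g|$, taken over all inner and outer automorphisms of prime order that fix the character of $M$. It is read from the character tables in \cite{Atlas}. Every row contradicts \eqref{eq:tr}.

So $L=\PSU_5(2)$, $n=20$ and $k=4$. By Lemma \ref{lem:normal} we have $G<\Sp_5$, and the nontrivial small elements are quaternionic reflections. The only primitive quaternionic reflection group of rank five with this composition factor is $\{\pm1\}\times\PSU_5(2)$ \cite{Co}.
\end{proof}

\begin{table}[ht]
\[
\begin{array}{l|l|l|l}
L&N&N-2\kappa\geq&|\tr g|\leq\\ \hline
\alt_6&10&4&2\\
\PSL_2(11)&10,11,12&4,5,6&2,2,2\\
\PSL_2(13),\ \PSL_3(3)&12&6&4\\
\PSp_4(5)&13&7&6.1\\
G_2(3)&14&8&5\\
\PSU_4(2)&15,20,24,30&9,12,16,20&7,10,8,10\\
\Sp_6(2)&15,21,27,35&9,13,17,25&7,11,15,15\\
\Sp_4(4)&18&10&6\\
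\PSU_4(3)&21&13&9\\
\PSU_6(2)&22&14&11\\
\PSL_4(3)&26&16&14\\
{}^3D_4(2)&26&16&8\\
\Omega_8^+(2)&28,35&18,25&14,21\\
\Omega_8^-(2)&34,51&24,37&20,21\\
\Sp_8(2)&35,51&25,37&21,21\\
2.F_4(2)&52&38&20\\
2.\Omega_8^+(2)&56&42&16\\ \hline
3.\alt_6&9&5&2\\
2.\alt_6&10&6&2\\
\PSU_4(2)&10&6&5\\
\Sp_4(5)&12&8&6.1
\end{array}
\]
\caption{Remaining candidates for finite $L$. The module $M$ is orthogonal above the line and not orthogonal below it.}
\label{tab:fin}
\end{table}

\subsection{Infinite primitive groups}
Let $L$ be connected with simple Lie algebra $\lie$, and let $g\neq1$ be small. Then $g$ induces an automorphism $\theta\neq1$ of $\lie$. Put $\delta=\operatorname{rank}(\theta-1)$ and $\rho=2\dim\lie/\delta$.

\begin{lemma}\label{lem:cas}
We have $N\leq\rho\kappa$.
\end{lemma}
\begin{proof}
Give $\lie$ the Hilbert--Schmidt inner product of operators on $M$. Choose an orthonormal basis $X_a$ whose first $\delta$ members span $(\theta-1)\lie$. By Schur's lemma $-\sum X_a^2$ is the scalar $\dim\lie/N$. Let $\Pi$ be the orthogonal projection onto $(g-1)M$. For $a\leq\delta$ we can write $X_a=gYg^{-1}-Y$, so $(1-\Pi)X_a(1-\Pi)=0$. As $X_a$ is skew-Hermitian, this gives $1=\|X_a\|^2\leq2\|X_a\Pi\|^2$. Hence
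\[
\delta\leq2\sum_a\|X_a\Pi\|^2=2\tr\Pi\cdot\dim\lie/N\leq2\kappa\dim\lie/N.\qedhere
\]
\end{proof}

\begin{proposition}
Either $G$ occurs in Theorem \ref{thm:main}, (ii), or $k=2$ and $G$ is the irreducible subgroup $\SO_3<\SO_5$.
\end{proposition}
\begin{proof}
If $L$ is $\SO_N$, $\SU_N$ or $\Sp_{N/2}$ acting naturally, the claim follows from Lemma \ref{lem:normal} and Section \ref{sub:class}. Assume that this is not the case.

Suppose first that $\lie\cong\so_m$ with $m\geq5$, in such a way that $\theta$ is conjugation by a reflection. If $-1\in\Spin_m$ acted nontrivially on $M$, it would be a commutator of $g$ with an element of $L$, which is impossible. So $M$ is a $\theta$-invariant representation of $\SO_m$. It extends to $\Or_m$ with $g$ acting as the reflection. Here $\rho=m$, so $\kappa\leq m-1$ and $N\leq m(m-1)$. Thus $M$ is $\Lambda^2$, the traceless part $S^2_0$ of $S^2$, or $\Lambda^3$ with $m=7,8$. In the first two cases both eigenspaces of $g$ have dimension at least $m-1$, and $N\leq(m-1)^2$, contrary to \eqref{eq:N}. In the third case they have dimension at least $15>\kappa$. So this case does not occur.

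For all other $\theta$ we bound $\delta$. The least codimension of a proper subalgebra is $2m-2$ for $\su_m$ with $m\neq4$, and $4r-4$ for $\mathfrak{sp}_r$. It is $6$, $16$, $26$, $54$, $112$ for $\mathfrak g_2$, $\mathfrak f_4$, $\mathfrak e_6$, $\mathfrak e_7$, $\mathfrak e_8$ (cf. \cite{Ma}). A centralizer in $\so_m$ of an element of $\Or_m$ has the form $\so_a\oplus\so_b\oplus\bigoplus\mathfrak u_{c_i}$. So for the remaining $\theta$ we have $\delta\geq2m-4$ if $m=5$ or $m\geq7$, and $\delta\geq6$ if $m=6$. Automorphisms of $\so_8$ of triality type have $\delta\geq14$. This gives the bounds for $\rho$ in Table \ref{tab:lie}. By Weyl's dimension formula (cf. \cite{Lu}), every $M$ that satisfies \eqref{eq:N} and Lemma \ref{lem:cas} appears in that table.

\begin{table}[ht]
\[
\begin{array}{l|c|l|l}
\lie&\rho\leq&M&s\\ \hline
\su_2&3&S^4\C^2&2\\
\su_m,\ m=3\text{ or }m\geq5&m+1&\text{adjoint}&2m-3\\
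&&\Lambda^2\C^m,\ S^2\C^m\ (m\geq5)&m-2,\ m-1\\
&&\Lambda^3\C^6,\ \Lambda^4\C^8&6,\ 20\\
\su_4=\so_6&5&\text{adjoint},\ S^2\C^4,\ S^2_0\C^6&5,\ 3,\ 7\\
\so_m,\ m=5\text{ or }m\geq7&\frac{m(m-1)}{2m-4}&\text{adjoint of }\so_5,\ \text{spin of }\so_7&3,\ 2\\
\mathfrak{sp}_r,\ r\geq3&\frac{r(2r+1)}{2r-2}&\Lambda^2_0\C^6,\ \Lambda^2_0\C^8,\ S^2\C^6&4,\ 6,\ 5\\
\mathfrak g_2&14/3&N=7,\ 14&2,\ 5\\
\mathfrak f_4&13/2&N=26&6\\
\mathfrak e_6,\ \mathfrak e_7,\ \mathfrak e_8&6&\text{none}&
\end{array}
\]
\caption{Remaining candidates for connected $L$, up to duality.}
\label{tab:lie}
\end{table}

If $\theta$ is outer, then $\lie=\su_m$ and $M$ is self-dual. For $m\geq5$ we have $\delta\geq(m+1)(m-2)/2$, so $\rho\leq16/3$. For $m=3$ and $m=4$ we have $\delta\geq5$ and $\delta\geq9$, so $\rho\leq10/3$. With these values, no self-dual module in the table satisfies both \eqref{eq:N} and Lemma \ref{lem:cas}.

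So $g$ is a scalar multiple of an element $x$ of a maximal torus of $L$, and $\beta(x)\neq1$ for some root $\beta$. Decompose $M$ into $\beta$-strings of weight vectors, of lengths $j_1,j_2,\dots$. Neighbours in a string have different eigenvalues for $g$. Hence $\kappa\geq\sum\lfloor j_i/2\rfloor$. The minimum $s$ of this sum over all roots is given in the table. The inequality $\kappa\geq s$ contradicts \eqref{eq:N} except in the following four cases. In each of them $M$ is orthogonal, so $g=\pm x$.

For the adjoint representation of $\so_5$ we have $\det g=1$, so $c(g)$ is even. Then $\kappa\geq4$, contrary to \eqref{eq:N}. For $G_2$ on $\R^7$ we have $\kappa=2$. The eigenvalues of $x$ are $1,a^{\pm1},b^{\pm1},(ab)^{\pm1}$, so $c(x)\geq4$ and $c(-x)\geq3$, a contradiction. For $\Spin_7$ on $\R^8$ we again have $\kappa=2$. Here $g\in L$ fixes a vector and so lies in a subgroup $G_2$, which gives the same contradiction. Finally, for $\SO_3$ on $\R^5$ we have $k=2$. An element $-x$ has determinant $-1$ and is not a reflection, so it is not small. Hence $G=\SO_3$.
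\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:two}.

\section{Reducible groups}

\begin{proof}[Proof of Theorem \ref{thm:red}]
For a model group $\Gamma_j$, every proper closed normal subgroup of $\Gamma_j'$ lies in $R(\Gamma_j)$, by Lemma \ref{lem:P} in case (b). So $\Gamma_j'$ is perfect and has a unique simple quotient.

We begin with the converse. The conditions are clearly necessary. Suppose that a small $g$ has its $j$-th component outside $R(\Gamma_j)$. Its commutators with $\Gamma_j'$ lie in $\Gamma_j'$, and not all of them lie in $R(\Gamma_j)$. So the normal subgroup generated by the small elements contains $\Gamma_j'$. Hence the conditions are sufficient.

Now let $\R^n=\bigoplus V_i$ be a decomposition into irreducible components. The projection $G_i$ of $G$ to $\Or(V_i)$ is generated in codimension $k$, so it is standard. It lies between a model group and its commutator subgroup. Indeed, $l\geq5$ in case (iii) of Theorem \ref{thm:main}, and in case (i) we take $H=1$ and $d=1$, after adding a fixed line to $V_i$. Let $Q_i$ be the simple quotient of $G_i'$. Call $i$ and $j$ \emph{related} if the maps $G'\to Q_i$ and $G'\to Q_j$ have the same kernel. Then $Q_i=Q_j$, with the same action of $G$. We claim that for every equivalence class $J$ the projection of $G$ to $\bigoplus_{i\in J}V_i$ lies between $\Gamma_J'$ and $\Gamma_J$ for a model group $\Gamma_J$. We may assume $|J|>1$.

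Suppose that the common quotient is $\alt_l$, and let $d_i$ be the dimension of the blocks belonging to $V_i$. Some small element acts nontrivially on $\alt_l$, so it moves blocks for every $i\in J$. Hence $d=\sum_{i\in J}d_i\leq k$, and $l>k^2/\min d_i\geq2k\geq6$. Every automorphism of $\alt_l$ therefore comes from $\sym_l$. After renumbering, $G$ permutes the blocks in the same way for all $i\in J$. Adding corresponding blocks gives $l>k^2/d$ blocks of dimension $d\geq2$, and Proposition \ref{prp:wreath} proves the claim.

Suppose that the common quotient is connected. Since $\dim V_i>12$, neither exceptional isomorphisms nor triality occur. So the isomorphism between the Lie algebras of $G_i'$ and $G_j'$ is induced by an isometry $V_i\to V_j$. After this identification, the two components of any $g\in G$ lie in the same group $\Or_m$, $\U_m$ or $\Sp_m$ and differ by a central element. If $g$ is small, both fix more than half of $V_i$. They then have a common fixed vector, so they are equal. Thus $G$ acts diagonally, as claimed.

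We now have $G<\Gamma=\prod\Gamma_J$, and $G'$ projects onto every $\Gamma_J'$. For $I\neq J$ let $R_I$ be the kernel of $G'\to\Gamma_I'$. If its image in $\Gamma_J'$ were proper, the simple quotient of $\Gamma_J'$ would be a quotient of $\Gamma_I'$, and the members of $I$ and $J$ would be related. So $R_I$ projects onto $\Gamma_J'$. As $\Gamma_J'$ is perfect, so does the iterated commutator subgroup of all $R_I$ with $I\neq J$. This subgroup acts trivially on the other classes. Hence $\Gamma_J'<G$ for all $J$.
\end{proof}

\section{Smaller dimensions}

Our results do not cover components of dimension at most $k^2$. In this range tensor products occur, as in Section \ref{sub:other}, and so do the exterior and symmetric squares of reflection representations. The first case left open is the following.

\begin{qst}
Which irreducible finite subgroups of $\Or_n$, for $4\leq n\leq9$, are generated in codimension three?
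\end{qst}

\end{document}
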